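# Approximate leave-one-out for $\ell_1$ penalties has error of exact order $n^{-3/4}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Approximate leave-one-out cross-validation (ALO) replaces the $n$ refits of leave-one-out cross-validation (LO) by a Newton step on the active set. For nonsmooth penalties with $p$ proportional to $n$, the best known bound on $|\mathrm{ALO}-\mathrm{LO}|$ is of order $n^{-1/2}$. For the elastic net and its group version, we prove the bound $O(n^{-3/4})$ in every $L^q$, with no logarithmic factor. It holds for correlated Gaussian designs and smooth convex losses, with no assumption on the stability of the active set. We also prove a matching lower bound in the Gaussian linear model.

## 1. Introduction

### 1.1 Setting

Let $(x_j,y_j)_{j\le n}$ be i.i.d., and let $X\in\mathbb R^{n\times p}$ have rows $x_j^\top$. Partition the coordinates into blocks, and write $\beta_k$ for the $k$-th block of $\beta$. The estimator is

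$$
b=\arg\min_\beta\ \sum_{j=1}^n\ell(y_j,x_j^\top\beta)+\frac\mu2\|\beta\|^2+\sum_k\lambda_k\|\beta_k\|.
$$

Blocks of size one give the elastic net. Let $b^{(i)}$ be the fit without observation $i$. Let $S$ and $S^{(i)}$ be the sets of nonzero blocks of $b$ and $b^{(i)}$. With derivatives of $\ell$ taken in its second argument, put

$$
\psi_j=\ell'(y_j,x_j^\top b),\qquad D=\operatorname{diag}\big(\ell''(y_j,x_j^\top b)\big),\qquad G=X^\top DX+\mu I.
$$

Let $Q$ be the Hessian of $\sum_{k\in S}\lambda_k\|\beta_k\|$ at $b$, so $Q=0$ for the elastic net. Let $A$ equal $(G_{SS}+Q)^{-1}$ on the active coordinates and zero elsewhere. The exact and approximate held-out predictions [5, 6] are

$$
t_i=x_i^\top b^{(i)},\qquad \tilde t_i=x_i^\top b+\psi_i\,\frac{x_i^\top Ax_i}{1-D_{ii}\,x_i^\top Ax_i}.
$$

For a test loss $\phi$, set $\mathrm{LO}=\frac1n\sum_i\phi(y_i,t_i)$ and $\mathrm{ALO}=\frac1n\sum_i\phi(y_i,\tilde t_i)$. For the elastic net this is exactly the estimator studied in [1].

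### 1.2 Previous results

All the following results concern Gaussian designs and strongly convex penalties.

- **Auddy, Zou, Rahnama Rad and Maleki [1]** bound $|\mathrm{ALO}-\mathrm{LO}|$ by $\sqrt{d_n/n}$ up to logarithms, where $d_n$ counts unstable coordinates. For isotropic Gaussian linear regression they show $d_n\lesssim p^{11/12}\log^{1/4}p$. This gives the rate $n^{-1/24}$ up to logarithms.
- **Bellec [2, 3]** proves $\mathbb E|\mathrm{ALO}-\mathrm{LO}|\le Cn^{-1/2}$ for general finite-valued strongly convex penalties, when $\ell'$ is bounded and Lipschitz.
- **Lin et al. [4]** prove the bound $Cn^{-1/2}\log^{3/2}n$ for block penalties with bounded blocks. Their version of ALO refits exactly on the active set. They also prove $\mathbb E|S\triangle S^{(i)}|\le C\sqrt{n\log n}$.

The error of LO itself, as an estimate of the out-of-sample risk, is $O(n^{-1/2})$ [7]. These bounds therefore leave open whether ALO adds an error of the same order.

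### 1.3 New results

Fix $r_0\ge0$, and let $K\ge2$ satisfy the following conditions.

**(H1)** $p\le Kn$, and $x_j\sim N(0,\Sigma/n)$ with $K^{-1}I\preceq\Sigma\preceq KI$. The law of $y_j$ given $x_j$ depends only on $x_j^\top\beta^*$ and has a density with respect to a fixed $\sigma$-finite measure.

**(H2)** $K^{-1}\le\mu\le K$, and all $\lambda_k>0$. Blocks have size at most $K$, and $\lambda_k\ge K^{-1}$ for blocks of size at least two.

**(H3)** $0\le\ell''\le K$, the function $\ell''(y,\cdot)$ is $K$-Lipschitz, and $\mathbb E\,\ell'(y_1,0)^2\ge K^{-1}$.

**(H4)** $|\phi(y,t)-\phi(y,t')|\le\omega(y)(1+|t|+|t'|)^{r_0}|t-t'|$ for some function $\omega$. Both $\omega(y_1)$ and $\ell'(y_1,0)$ have $L^q$ norm at most $Kq^{r_0}$ for all $q\ge1$.

**Theorem 1.** *Under (H1)–(H4), for every $q\ge1$ there is $C=C(q,r_0)$ such that*

$$
\|\mathrm{ALO}-\mathrm{LO}\|_{L^q}\le\Big\|\frac1n\sum_{i=1}^n\big|\phi(y_i,\tilde t_i)-\phi(y_i,t_i)\big|\Big\|_{L^q}\le K^Cn^{-3/4}.
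$$

*Moreover, $\big\||S\triangle S^{(i)}|\big\|_{L^q}\le K^C\sqrt n$ for each $i$.*

**Theorem 2.** *Let $X$ be as in (H1), and let $y=X\beta^*+\sigma\xi$ with $\xi\sim N(0,I_n)$ independent of $X$. Take the elastic net with $\lambda_k=\lambda$, $\ell(y,t)=(y-t)^2/2$ and $\phi=2\ell$. Suppose $\lambda,\mu,\sigma,p/n\in[K^{-1},K]$ and $\|\beta^*\|^2\le Kn$. Then there is $c=c(K)>0$ such that, for $n\ge n_0(K)$,*

$$
\mathbb P\big(|\mathrm{ALO}-\mathrm{LO}|\ge cn^{-3/4}\big)\ge c.
$$

Thus the exponent $3/4$ is optimal. For fixed $K$, Theorem 1 gives $\sqrt n(\mathrm{ALO}-\mathrm{LO})\to0$, so every limit law for LO at scale $n^{-1/2}$ also holds for ALO. By Markov's inequality, for any fixed $\delta>0$ the bound $n^{-3/4+\delta}$ holds with high probability simultaneously over any polynomial-size grid of tuning parameters satisfying (H2).

Theorem 1 covers the three examples of [1]. Linear and logistic regression satisfy the hypotheses with fixed $K$. In the Poisson example, $\ell''$ and $\ell'''$ are $O(1+y)$. Truncating $y$ at $\lceil\log^2n\rceil$ changes the sample with vanishing probability and allows $K=O(\log^2n)$. This gives $O_P(n^{-3/4}\operatorname{polylog}n)$.

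The improvement over [2–4] is in the rate. The paper [3] allows more general penalties and less smooth losses, and [4] allows heavier tails and more general block penalties.

**Idea of the proof.** Heuristically, deleting an observation makes about $\sqrt n$ blocks cross their thresholds, and each contributes about $1/n$ to $t_i-\tilde t_i$. Entering and leaving blocks contribute with opposite signs. We prove that square-root cancellation occurs, by two Gaussian integrations by parts (Lemma 6 and Section 5).

Several ingredients come from earlier work. Counting near-threshold coordinates is the approach of [1, 4]. Derivative formulas in the design appear in [9]. Lemma 7 is a one-direction version of Bellec's determinant-weighted conditioning on the optimality conditions [2].

## 2. Preliminaries

### 2.1 Notation and standard tools

We write $\|\cdot\|$ for the Euclidean or operator norm and $\|\cdot\|_F$ for the Frobenius norm.

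For a random scalar or vector $V$ and a deterministic $\alpha$, write $V\prec\alpha$, or $V=O_\prec(\alpha)$, if $(\mathbb E\|V\|^q)^{1/q}\le K^{C(q,r_0)}\alpha$ for all $q\ge1$. By the inequalities of Minkowski and Hölder, such bounds can be added and multiplied.

An event is *negligible* if its probability is at most $K^{C(q,r_0)}n^{-q}$ for every $q$. Every variable we estimate is $\prec n^{C}$ for some constant $C$, so negligible events may be discarded.

Let $z$ be standard Gaussian in $\mathbb R^N$, and let $u:\mathbb R^N\to\mathbb R^N$ be locally Lipschitz. Meyer's inequality [12, §1.5] states that for $q\ge2$,

$$
\|z^\top u-\operatorname{div}u\|_{L^q}\le C_q\big(\|u\|_{L^q}+\big\|\|\nabla u\|_F\big\|_{L^q}\big),\tag{M}
$$

with $C_q$ independent of $N$. If $u,\nabla u\in L^2$, the second-order Stein formula [8] states that

$$
\mathbb E(z^\top u-\operatorname{div}u)^2=\mathbb E\|u\|^2+\mathbb E\operatorname{tr}\big((\nabla u)^2\big).\tag{S}
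$$

We also use three standard facts:

- The Gaussian Poincaré inequality, $\operatorname{Var}F\le\mathbb E\|\nabla F\|^2$.
- The Poincaré inequality for Haar measure on $SO(n)$, $\operatorname{Var}F\le(C/n)\,\mathbb E\|\nabla F\|_F^2$ [13, Ch. 5].
- For $m\le n$, the singular values of an $n\times m$ standard Gaussian matrix lie within $\sqrt m+t$ of $\sqrt n$, except with probability $2e^{-t^2/2}$ [14].

### 2.2 The optimality map

In Sections 2–5, subtract $v^\top\beta$ from every objective. Here $v=\varepsilon v_1$, where $v_1$ is uniform on the unit ball and independent of the data. All bounds are uniform in $\varepsilon\in[0,1]$. Only Section 5 requires $\varepsilon>0$.

Define

$$
\eta(z)_k=(1-\lambda_k/\|z_k\|)_+z_k,\qquad \operatorname{gap}_k(z)=\big|\|z_k\|-\lambda_k\big|,\qquad \nu_k=z_k/\|z_k\|,
$$

where $\nu_k$ is any unit vector in the block if $z_k=0$. Call $z$ a *tie* if some gap vanishes.

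Away from ties, $J=\nabla\eta$ is block diagonal. Its $k$-th block is $0$ if $\|z_k\|<\lambda_k$, and $I-\frac{\lambda_k}{\|z_k\|}(I-\nu_k\nu_k^\top)$ otherwise. For a block of size one, the latter equals $1$. Differentiating and using (H2), we see that if $\|u_k\|<\operatorname{gap}_k(z)$, then

$$
\|J_k(z+u)-J_k(z)\|\le2K\|u_k\|,\qquad \big\|(\eta(z+u)-\eta(z)-J(z)u)_k\big\|\le K\|u_k\|^2.\tag{1}
$$

Without the gap condition, the left sides are at most $1$ and $2\|u_k\|$.

Following Robinson's normal map [10], put

$$
\Psi(z)=X^\top\ell'(y,X\eta(z))+\mu\eta(z)+z-\eta(z).
$$

The vector $z-\eta(z)$ is a subgradient of the nonsmooth penalty at $\eta(z)$. Hence

$$
\langle\Psi(z)-\Psi(z'),\eta(z)-\eta(z')\rangle\ge\mu\|\eta(z)-\eta(z')\|^2.\tag{2}
$$

Solving for $z-z'$ in the definition of $\Psi$ now gives

$$
\|z-z'\|\le\Lambda\|\Psi(z)-\Psi(z')\|,\qquad \Lambda=2+(K\|X\|^2+1)/\mu\prec1.\tag{3}
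$$

The optimality condition says that $b=\eta(\zeta)$, where $\Psi(\zeta)=v$. A minimizer exists for every $v$, so $\Psi$ is a bi-Lipschitz bijection. By (3), $\zeta$ is locally Lipschitz in $X$.

Almost surely $\zeta$ is not a tie. Indeed, a tie in block $k$ forces $b_k=0$, and therefore $\|v_k-X_k^\top\psi^{[k]}\|=\lambda_k$. Here $X_k$ denotes the columns in block $k$, and $\psi^{[k]}$ is the score vector of the fit without them. Fix $y$, $v$ and the other columns. Since $\|v_k\|\ne\lambda_k$ almost surely, this equation confines $X_k$ to a Lebesgue-null set. The density assumption in (H1) finishes the argument.

Write $J=J(\zeta)$ and $M=(\nabla\Psi(\zeta))^{-1}=(GJ+I-J)^{-1}$. Then $\|M\|\le\Lambda$. Since $Q=J_{SS}^{-1}-I$, we have $A=JM$. Also $\|A\|\le1/\mu$.

Let $\partial_E$ denote differentiation with respect to $X$ in direction $E$, with $y$ and $v$ fixed. The implicit function theorem gives

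$$
\partial_E\zeta=-M(E^\top\psi+X^\top DEb),\qquad \partial_Eb=J\,\partial_E\zeta,\qquad \partial_E\psi=D(Eb+X\partial_Eb).\tag{4}
$$

### 2.3 Basic bounds

Fix $i$. The deleted problem is the same problem with the $i$-th loss replaced by zero, so Section 2.2 applies to it. Mark its quantities by a superscript $-$. They depend only on $v$ and the other observations, and $\psi_i^-=D^-_{ii}=0$. Put

$$
x=x_i,\qquad s=\psi_i,\qquad \Delta=b^--b,\qquad \rho=\|\psi\|^2/n.
$$

Then

$$
\Psi^-(\zeta^-)=v,\qquad \Psi^-(\zeta)=v-sx.\tag{5}
$$

**Lemma 1.** *(a) We have $b,\psi\prec\sqrt n$. Outside a negligible event, $\rho\ge K^{-C_0}$ for an absolute constant $C_0$. The same holds for the deleted problem.*

*(b) Each of $s$, $\zeta-\zeta^-$, $\Delta$, $\psi-\psi^-$ and $\|D-D^-\|_F$ is $\prec1$. Also $\|\psi\|_\infty,\|\psi^-\|_\infty\prec n^{1/4}$.*

*Proof.* (a) Let $\psi^0=\ell'(y,0)\prec\sqrt n$. Since $\Psi(0)=X^\top\psi^0$, (3) gives $\|b\|\le\|\zeta\|\prec\sqrt n$. Also $\|\psi-\psi^0\|\le K\|X\|\|b\|$, so $\psi\prec\sqrt n$.

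Multiplying $\Psi(\zeta)=v$ by $b$ gives $\mu\|b\|\le\|X\|\|\psi\|+1$. Hence

$$
\|\psi^0\|\le(1+K^2\|X\|^2)\|\psi\|+K^2\|X\|.
$$

Outside a negligible event, $\|X\|\le3K$ and, by Rosenthal's inequality, $\|\psi^0\|^2\ge n/(2K)$. This proves the bound on $\rho$ when $n$ exceeds a fixed power of $K$. For smaller $n$, every event is negligible.

(b) By (2) and (5), $s\,x^\top\Delta\ge0$. Since $\ell'$ is monotone,

$$
|s|\le|\ell'(y_i,x^\top b^-)|\le|\ell'(y_i,0)|+K|x^\top b^-|\prec1,
$$

where the last step uses the independence of $x$ and $b^-$. The next four bounds follow from (3), (5) and (H3). Since $i$ was arbitrary, $\sum_j\psi_j^4\prec n$. This gives the sup-norm bounds. ∎

## 3. Integration by parts and anti-concentration

Let $\Omega/n$ be the covariance of $x_j$ given $x_j^\top\beta^*$. Then $0\preceq\Omega\preceq\Sigma$ and $\operatorname{rank}(\Sigma-\Omega)\le1$. We may write

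$$
X=\mathbb E[X\mid X\beta^*]+W,\qquad W=n^{-1/2}Z\Omega^{1/2},
$$

where $Z$ is a standard Gaussian matrix independent of $(X\beta^*,y,v)$.

For a vector-valued $f(X,y,v)$ that is locally Lipschitz in $X$, define

$$
\mathcal D(f)^2=\frac1n\sum_{j,l}\Big\|\frac{\partial f}{\partial X_{jl}}\Big\|^2,\qquad\text{and, if }f\in\mathbb R^p,\qquad \mathcal T(f)=\frac1n\sum_{l=1}^pe_l^\top\Omega\,\partial_{\psi e_l^\top}f.
$$

For a matrix $C$ and a vector $a$, the linear maps $E\mapsto CEa$ and $E\mapsto CE^\top a$ have Frobenius norm $\|C\|_F\|a\|$. Thus (4) gives $\mathcal D(\zeta),\mathcal D(\psi)\prec\sqrt n$.

**Lemma 2.** *If $f$, $\mathcal D(f)$, $\psi^\top Wf$ and $b^\top\Omega f$ are all $\prec\alpha$, then $\mathcal T(f)\prec\alpha$.*

*Proof.* Condition on $(X\beta^*,y,v)$, and regard $u=n^{-1/2}\psi f^\top\Omega^{1/2}$ as a vector field in $Z$. Then $\|u\|_F\prec\alpha$ and

$$
\|\nabla_Zu\|_F\le Kn^{-1/2}\big(\mathcal D(\psi)\|f\|+\|\psi\|\mathcal D(f)\big)\prec\alpha.
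$$

Also $\langle Z,u\rangle=\psi^\top Wf\prec\alpha$. By (M), $\operatorname{div}u\prec\alpha$. On the other hand, (4) gives

$$
\begin{aligned}
\operatorname{div}u&=\frac1n\sum_{j,l}\frac{\partial}{\partial X_{jl}}\big(\psi_j(\Omega f)_l\big)\\
&=\mathcal T(f)+\frac{\operatorname{tr}(D-DXAX^\top D)}n\,b^\top\Omega f-\frac1n\psi^\top DXA\Omega f.
\end{aligned}
$$

The last two terms are $\prec\alpha$. ∎

**Lemma 3.** *Let $N(\delta)=\#\{k:\operatorname{gap}_k(\zeta)\le\delta\}$. Then $N(\delta)\prec n\delta$, uniformly in $\delta\ge n^{-1/2}$. The same holds for $\zeta^-$.*

*Proof.* Since $N(\delta)\le Kn$, we may assume $\delta\le1/(4K)$. Choose a continuous $\varphi$ with $\mathbf 1_{[-1,1]}\le\varphi\le\mathbf 1_{[-2,2]}$, and set

$$
\chi_k(t)=\int_0^t\varphi\big((u-\lambda_k)/\delta\big)\,du,\qquad F(z)_k=\chi_k(\|z_k\|)\,\nu_k.
$$

We have $0\le\chi_k\le4\delta$. For blocks of size at least two, $\chi_k$ vanishes on $[0,1/(2K)]$. Thus $F$ is $C^1$. Viewing each $\nu_k$ as a vector in $\mathbb R^p$,

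$$
\nabla F=\sum_k\chi_k'(\|z_k\|)\,\nu_k\nu_k^\top+F_1,\qquad \|F_1\|\le8K\delta.
$$

For $f=\Sigma^{-1}F(\zeta)$ we therefore have $f\prec\sqrt n\,\delta$ and $\mathcal D(f)\prec\sqrt n\le n\delta$. Lemma 2 gives $\mathcal T(f)\prec n\delta$.

By (4), and because $\Omega\Sigma^{-1}-I$ has rank at most one,

$$
\begin{aligned}
-\mathcal T(f)&=\operatorname{tr}\Big[\Omega\Sigma^{-1}\,\nabla F(\zeta)\,M\big(\rho I+n^{-1}X^\top D\psi b^\top\big)\Big]\\
&=\rho\sum_k\chi_k'(\|\zeta_k\|)\,\nu_k^\top M\nu_k+O_\prec(n\delta).
\end{aligned}
$$

If $k\notin S$, then $J\nu_k=0$, so $M\nu_k=\nu_k$. If $k\in S$, then $J\nu_k=\nu_k$ and $Q\nu_k=0$. In that case Cauchy–Schwarz gives

$$
\nu_k^\top M\nu_k=\nu_k^\top A\nu_k\ge(\nu_k^\top G\nu_k)^{-1}.
$$

The sum over $k$ is therefore at least $N(\delta)/(1+\|G\|)$, and Lemma 1(a) finishes the proof. Both lemmas of this section apply verbatim to the deleted problem. ∎

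## 4. Deleting one observation

Let $\tilde D$ be $D$ with its $i$-th entry set to zero, and define

$$
\tilde G=X^\top\tilde DX+\mu I,\qquad B=J(\tilde GJ+I-J)^{-1}.
$$

Thus $B$ is $(\tilde G_{SS}+Q)^{-1}$ extended by zero. It satisfies $\|B\|\le1/\mu$ and $\operatorname{rank}(B-A)\le1$. The Sherman–Morrison formula gives $Bx=Ax/(1-D_{ii}x^\top Ax)$. Hence

$$
t_i-\tilde t_i=x^\top R,\qquad R:=\Delta-sBx.\tag{6}
$$

**Lemma 4.** *We have*

$$
|S\triangle S^-|\prec\sqrt n,\qquad \|B-A^-\|_F\prec n^{1/4},\qquad (B-A^-)x\prec n^{-1/4},\qquad \Delta-sA^-x\prec n^{-1/4}.
$$

*In particular, $R\prec n^{-1/4}$ and $\|A-A^-\|_F\prec n^{1/4}$.*

*Proof.* Put $d=M^-x$, $\theta_k=1+\sqrt n\|d_k\|$ and $\gamma_k=\sqrt n\operatorname{gap}_k(\zeta^-)$. Conditionally on $v$ and the other observations, $x$ is Gaussian. Hence

$$
\sum_k\|d_k\|^4\prec\frac1n,\qquad \sum_{j\ne i}(x_j^\top A^-x)^4\prec\frac1n.\tag{7}
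$$

By Lemma 3,

$$
\sum_k(1+\gamma_k)^{-2}\le\sum_{j\ge0}4^{1-j}N^-(2^j/\sqrt n)\prec\sqrt n.
$$

Under the same conditioning the $\gamma_k$ are fixed, and $\theta_k$ has $L^q$ norm at most $C_qK(1+\|M^-\|)$. The conditional Minkowski inequality gives $\sum_k\theta_k^4(1+\gamma_k)^{-2}\prec\sqrt n$. So the set $T=\{k:\gamma_k\le(1+|s|)\theta_k\}$ satisfies

$$
\sum_{k\in T}\theta_k^2\le(2+|s|)^2\sum_k\frac{\theta_k^4}{(1+\gamma_k)^2}\prec\sqrt n.\tag{8}
$$

*The linear approximation.* Define $o=\eta(\zeta^--sd)-b^-+sA^-x$, and recall that $A^-x=J^-d$. Outside $T$ we have $\|sd_k\|<\operatorname{gap}_k(\zeta^-)$. By (1), (7) and (8),

$$
\|o\|^2\le4s^2\sum_{k\in T}\|d_k\|^2+K^2s^4\sum_k\|d_k\|^4\prec n^{-1/2}.
$$

Since $x=X^\top D^-XA^-x+(\mu-1)A^-x+d$, (5) gives

$$
\Psi^-(\zeta^--sd)-\Psi^-(\zeta)=(\mu-1)o+X^\top\tau,
$$

where $\tau_i=0$ and, for $j\ne i$,

$$
\tau_j=\ell'\big(y_j,x_j^\top(b^--sA^-x+o)\big)-\psi_j^-+sD^-_{jj}\,x_j^\top A^-x.
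$$

By (H3), $|\tau_j|\le K|x_j^\top o|+Ks^2(x_j^\top A^-x)^2$. Thus $\tau\prec n^{-1/4}$, and (3) yields

$$
w:=\zeta-\zeta^-+sd\prec n^{-1/4}.
$$

As $\eta$ is 1-Lipschitz, $\|\Delta-sA^-x\|\le\|o\|+\|w\|\prec n^{-1/4}$.

*The active set.* Let $U=\{k:\|\zeta_k-\zeta_k^-\|\ge\operatorname{gap}_k(\zeta^-)\}$. This set contains $S\triangle S^-$. For $k\in U\setminus T$ we have $\sqrt n\|w_k\|\ge\gamma_k-|s|\theta_k\ge\theta_k$. Therefore

$$
|U|\le\sum_{k\in U}\theta_k^2\le\sum_{k\in T}\theta_k^2+n\|w\|^2\prec\sqrt n.
$$

*The matrices.* Applying (1) outside $U$, and using (7), we obtain

$$
\|J-J^-\|_F^2\le K\big(|U|+4K^2\|\zeta-\zeta^-\|^2\big)\prec\sqrt n,
$$

$$
\|(J-J^-)d\|^2\le\sum_{k\in U}\|d_k\|^2+4K^2\|\zeta-\zeta^-\|^2\max_k\|d_k\|^2\prec n^{-1/2}.
$$

The resolvent identity gives

$$
B-A^-=\big[I-B(\tilde G-I)\big](J-J^-)M^--BX^\top(\tilde D-D^-)XA^-.
$$

The two remaining bounds follow, because $\|\tilde D-D^-\|_F\prec1$ and $\max_{j\ne i}|x_j^\top A^-x|\prec n^{-1/4}$ by (7). ∎

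**Lemma 5.** *Suppose $h-h^-\prec n^{1/4}$, where $h^-\prec\sqrt n$ depends only on $v$ and the observations other than $i$. Then $h^\top\Delta\prec n^{1/4}$ and $h^\top Bx\prec n^{1/4}$. Furthermore,*

$$
\psi^\top(\psi^--\psi)\prec n^{1/4}.\tag{9}
$$

*Proof.* By independence, $(h^-)^\top A^-x\prec1$, so $h^\top A^-x\prec n^{1/4}$. By Lemma 4, replacing $sA^-x$ by $\Delta$, or $A^-x$ by $Bx$, costs $O_\prec(\sqrt n\cdot n^{-1/4})$.

For (9), Taylor's formula gives

$$
\psi^\top(\psi^--\psi)=(X^\top D^-\psi^-)^\top\Delta+O\big(K\|\psi^-\|_\infty\|X\Delta\|^2\big)-\|\psi^--\psi\|^2.
$$

Apply the first assertion and Lemma 1(b). ∎

The next lemma is the first cancellation. Although about $\sqrt n$ blocks may change status, the trace changes by only $n^{1/4}$.

**Lemma 6.** $\operatorname{tr}\big(\Sigma(A-A^-)\big)\prec n^{1/4}$.

*Proof.* By (4),

$$
\partial_E\Delta=A(E^\top\psi+X^\top DEb)-A^-(E^\top\psi^-+X^\top D^-Eb^-).
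$$

Lemmas 1 and 4 therefore give

$$
\begin{aligned}
\sqrt n\,\mathcal D(\Delta)\le{}&\|A-A^-\|_F\|\psi\|+\|A^-\|_F\|\psi-\psi^-\|\\
&+\|AX^\top D-A^-X^\top D^-\|_F\|b\|+\|A^-X^\top D^-\|_F\|\Delta\|\prec n^{3/4}.
\end{aligned}
$$

Lemma 5, with $h^-=W^\top\psi^-$ and with $h^-=\Omega b^-$, shows that $\psi^\top W\Delta$ and $b^\top\Omega\Delta$ are $\prec n^{1/4}$. Hence $\mathcal T(\Delta)\prec n^{1/4}$ by Lemma 2.

Substituting $E=\psi e_l^\top$ in the derivative formula gives

$$
\mathcal T(\Delta)=\rho\operatorname{tr}\big(\Omega(A-A^-)\big)+\frac{\operatorname{tr}(\Omega A^-)}n\,\psi^\top(\psi-\psi^-)+O_\prec(1).
$$

Now use (9), the lower bound on $\rho$, and $\operatorname{rank}(\Sigma-\Omega)\le1$. ∎

## 5. Proof of Theorem 1

We want to apply (M) to $x^\top R$. However, $R$ jumps whenever the active set changes. We therefore move the design only in directions that leave $\zeta$ unchanged. Assume $\varepsilon>0$ until the last step.

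### 5.1 A resampling that preserves the fit

Let $P$ be the orthogonal projection onto $\{\Sigma^{1/2}\beta^*,\Sigma^{1/2}b\}^\perp$, and put $\Pi=\Sigma^{1/2}P\Sigma^{-1/2}$. Then

$$
\Pi^2=\Pi,\qquad \Pi^\top b=\Pi^\top\beta^*=0,\qquad \|\Pi\|\le K,\qquad \operatorname{rank}(I-\Pi)\le2.
$$

The event $\mathcal G=\{\rho\ge K^{-C_0},\ s^2\le\|\psi\|^2/2\}$ depends only on $\psi$, and its complement is negligible. On $\mathcal G$, define a unit vector orthogonal to $\psi$ by

$$
a=\kappa\Big(e_i-\frac{s\psi}{\|\psi\|^2}\Big),\qquad \kappa=\Big(1-\frac{s^2}{\|\psi\|^2}\Big)^{-1/2}.
$$

On $\mathcal G$ we have $\kappa=1+O_\prec(1/n)$ and $a-e_i\prec n^{-1/2}$.

Let $g\sim N(0,\Sigma/n)$ be independent of $(X,y,v)$. On $\mathcal G$, swap $\Pi X^\top a$ with $\Pi g$:

$$
X^\sharp=X+a\big(\Pi(g-X^\top a)\big)^\top,\qquad g^\sharp=\Pi X^\top a+(I-\Pi)g.
$$

Off $\mathcal G$, put $a=0$ and $(X^\sharp,g^\sharp)=(X,g)$.

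The swap preserves $X\beta^*$, $Xb$ and $X^\top\psi$. It therefore preserves $\zeta,b,\psi,D,J,a$ and $\Pi$, and it is an involution. For a function $F(X,y,v,g)$, write $F^\sharp=F(X^\sharp,y,v,g^\sharp)$.

**Lemma 7.** *There is a random variable $\mathcal J\prec1$ such that $\mathbb EF=\mathbb E[F^\sharp\mathcal J]$ for every $F\ge0$. Consequently the swap preserves null sets, and $F\prec\alpha$ if and only if $F^\sharp\prec\alpha$.*

*Proof.* Let $\pi$ be the density of $v$. For fixed $(X,y,g)$, make the bi-Lipschitz change of variables $v=\Psi(z)$. By Tonelli's theorem,

$$
\mathbb EF=\int\mathbb E\Big[F\big(X,y,\Psi(z),g\big)\,\pi(\Psi(z))\,|\det\nabla\Psi(z)|\Big]\,dz.
$$

Fix $z$, and define the swap using $b=\eta(z)$ and $\psi=\ell'(y,Xb)$. Now $\Pi$ is deterministic. Condition on $X(I-\Pi)^\top$, $y$ and $(I-\Pi)g$, which determine $a$.

Under this conditioning, $\Pi x_1,\dots,\Pi x_n,\Pi g$ are i.i.d. centered Gaussian vectors. The swap acts on this list by an orthogonal $(n+1)\times(n+1)$ matrix. It therefore preserves the law of $(X,y,g)$. It also preserves $\Psi(z)$.

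Apply the swap inside the expectation and undo the change of variables. This gives the identity with

$$
\mathcal J=\left|\frac{\det(G^\sharp J+I-J)}{\det(GJ+I-J)}\right|=\big|\det\big(I+(G^\sharp-G)A\big)\big|.
$$

The matrix $X^\sharp-X$ has rank at most one and norm at most $K(\|g\|+\|X\|)$. So $G^\sharp-G$ has rank at most two and norm $\prec1$. Hence $\mathcal J\le(1+\|G^\sharp-G\|\|A\|)^2\prec1$.

The consequences follow from Cauchy–Schwarz and $(F^\sharp)^\sharp=F$. ∎

### 5.2 The derivative of the remainder

Define a matrix $L$ by $Lh=\partial_ER$, where $E=a(\Pi h)^\top$.

**Lemma 8.** *We have $\|L\|_F\prec n^{1/4}$ and $\operatorname{tr}(\Sigma L)\prec n^{1/4}$.*

*Proof.* Off $\mathcal G$ we have $L=0$, so work on $\mathcal G$. Along the line $X+tE$, the quantities $b,s,J$ and $\tilde D$ are constant. Put $m=X^\top\tilde Da$ and $\bar h=\Pi h$. Since $\bar h^\top b^-=\bar h^\top\Delta$,

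$$
\begin{aligned}
\partial_Eb^-&=-(a^\top\psi^-)A^-\bar h-A^-X^\top D^-a\,\Delta^\top\bar h,\\
\partial_Ex&=a_i\bar h,\\
\partial_EB&=-B(\bar hm^\top+m\bar h^\top)B.
\end{aligned}
$$

It follows that

$$
L=\Big[-(a^\top\psi^-)A^--s(a_i-m^\top Bx)B-A^-X^\top D^-a\Delta^\top+sBmx^\top B\Big]\Pi.
$$

We estimate the three scalar coefficients. First, $a_i=1/\kappa=1+O_\prec(1/n)$. Second, by (9),

$$
-a^\top\psi^-=\kappa s\,\frac{\psi^\top\psi^-}{\|\psi\|^2}=s+O_\prec(n^{-3/4}).
$$

Third, $m=-\kappa s\,X^\top\tilde D\psi/\|\psi\|^2$, and

$$
\|\tilde D\psi-D^-\psi^-\|\le\|\tilde D-D^-\|_F\|\psi\|_\infty+K\|\psi-\psi^-\|\prec n^{1/4}.
$$

So Lemma 5, with $h^-=X^\top D^-\psi^-$, gives $m^\top Bx\prec n^{-3/4}$.

Consequently $L=s(A^--A)+L_1+L_2$, where $\|L_1\|\prec n^{-3/4}$, and $L_2$ has rank at most five and norm $\prec1$. Lemmas 4 and 6 finish the proof. ∎

### 5.3 Conclusion

Condition on $(X,y,v)$. The map $g\mapsto R^\sharp$ is locally Lipschitz, because $b,s,J$ and $\tilde D$ are unchanged by the swap and $X^\sharp$ is affine in $g$. Its Jacobian is $L^\sharp$ almost surely. By Lemmas 4, 7 and 8,

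$$
R^\sharp\prec n^{-1/4},\qquad \|L^\sharp\|_F\prec n^{1/4},\qquad \operatorname{tr}(\Sigma L^\sharp)\prec n^{1/4}.
$$

Write $g=n^{-1/2}\Sigma^{1/2}z$ and apply (M) to $u=n^{-1/2}\Sigma^{1/2}R^\sharp$. Both $\|u\|$ and $\|\nabla_zu\|_F$ are $\prec n^{-3/4}$. Hence

$$
g^\top R^\sharp=\frac1n\operatorname{tr}(\Sigma L^\sharp)+O_\prec(n^{-3/4})\prec n^{-3/4}.
$$

By Lemma 7, $(g^\sharp)^\top R\prec n^{-3/4}$ as well. On $\mathcal G$,

$$
g^\sharp-\Pi x=\Pi X^\top(a-e_i)+(I-\Pi)g\prec n^{-1/2},
$$

because $I-\Pi$ has rank at most two and is independent of $g$. Since $R\prec n^{-1/4}$, we conclude that

$$
(\Pi x)^\top R\prec n^{-3/4}.\tag{10}
$$

Now restore the index $i$, and note that $\Pi$ does not depend on $i$. Let $c_i=\omega(y_i)(1+|t_i|+|\tilde t_i|)^{r_0}$. Then $c_i\prec1$, since $t_i\prec1$ by independence and $t_i-\tilde t_i\prec1$ by (6). By (6) and Cauchy–Schwarz,

$$
\frac1n\sum_ic_i|t_i-\tilde t_i|\le\frac1n\sum_ic_i\big|(\Pi x_i)^\top R_i\big|+\frac{\|(I-\Pi)X^\top\|_F}n\Big(\sum_ic_i^2\|R_i\|^2\Big)^{1/2}.
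$$

The first term is $\prec n^{-3/4}$ by (10). In the second term, $\|(I-\Pi)X^\top\|_F\prec1$ by the rank bound, and the last factor is $\prec n^{1/4}$ by Lemma 4. With (H4), this proves the first assertion of Theorem 1 for the tilted problem, uniformly in $\varepsilon\in(0,1]$.

Finally let $\varepsilon\downarrow0$. By (3), the full and deleted solutions converge to the untilted ones. Almost surely the untilted $\zeta$ is not a tie, so $J$, $A$ and all $\tilde t_i$ converge too. Fatou's lemma gives the assertion at $\varepsilon=0$. The active-set bound is Lemma 4 at $\varepsilon=0$. ∎

## 6. Proof of Theorem 2

We show that a small perturbation of the noise moves ALO much more than it moves LO.

Now $v=0$, $n$ is large, and $c,C>0$ depend only on $K$. Hypotheses (H1)–(H4) hold with $r_0=1$ after enlarging $K$. Put

$$
r=y-Xb,\qquad H=XAX^\top,\qquad h=\operatorname{tr}(H)/n,\qquad \Gamma=1+\|X\|^2/\mu.
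$$

Almost surely $H$ is the Jacobian of $y\mapsto Xb$. Also $I-H=(I+X_SX_S^\top/\mu)^{-1}$, so $\Gamma^{-1}I\preceq I-H\preceq I$. In this notation,

$$
\mathrm{ALO}=\frac1n\sum_i\frac{r_i^2}{(1-H_{ii})^2}.
$$

Let primes now denote quantities computed from $X$ and a second response $y'$. The optimality conditions give $\langle r-r',X(b-b')\rangle\ge\mu\|b-b'\|^2$. It follows that $r$ and $Xb$ are 1-Lipschitz in $y$. By Cauchy–Schwarz it also follows that

$$
\langle r-r',y-y'\rangle\ge\|r-r'\|^2+\mu\|b-b'\|^2\ge\|y-y'\|^2/\Gamma.\tag{11}
$$

**The coupling.** Let $\theta\in(0,1]$ be a constant to be chosen. Take an integer $m$ such that

$$
\vartheta:=\frac\pi{2m}\in\Big[\frac\theta{2\sqrt n},\frac\theta{\sqrt n}\Big].
$$

Let $\xi_0,\xi_1,\xi_2$ be independent standard Gaussian vectors, independent of $X$. Generate $y$ and $y'$ from the noises

$$
\xi=\sqrt{\cos\vartheta}\,\xi_0+\sqrt{1-\cos\vartheta}\,\xi_1,\qquad \xi'=\sqrt{\cos\vartheta}\,\xi_0+\sqrt{1-\cos\vartheta}\,\xi_2.
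$$

Given $(X,\xi_0)$, the responses $y$ and $y'$ are i.i.d. For any $F(X,\xi_0,y)$ that is locally Lipschitz in $y$, the Gaussian Poincaré inequality therefore gives

$$
\|F-F'\|_{L^2}\le\sigma\vartheta\,\|\nabla_yF\|_{L^2}.\tag{12}
$$

**Step 1: LO moves little.** Let $u_i=y_i-t_i\prec1$, and let $A^{(i)}$ be the matrix $A^-$ for index $i$. Then

$$
\nabla_yu_i=(1+x_i^\top A^{(i)}x_i)e_i-XA^{(i)}x_i.
$$

By Lemma 4, $XA^{(i)}x_i=He_i/(1-H_{ii})+O_\prec(n^{-1/4})$. Hence

$$
\nabla_y\mathrm{LO}=\frac2n\sum_iu_i\nabla_yu_i=\frac2n(w_1-Hw_2)+O_\prec(n^{-1/4}),
$$

where all entries of $w_1,w_2\in\mathbb R^n$ are $\prec1$. Thus $\nabla_y\mathrm{LO}\prec n^{-1/4}$, and (12) gives

$$
\|\mathrm{LO}-\mathrm{LO}'\|_{L^2}\le C\theta n^{-3/4}.\tag{13}
$$

**Step 2: reduction to generalized cross-validation.** Let $\mathrm{GCV}=\rho/(1-h)^2$, where $\rho=\|r\|^2/n$. We claim that

$$
\|\mathrm{ALO}-\mathrm{GCV}\|_{L^2}\le C/n.\tag{14}
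$$

Replace $(X,y)$ by $(OX,Oy)$, where $O$ is an independent Haar matrix in $SO(n)$ with rows $o_i^\top$. This preserves the law of the data and the value of GCV. It replaces $r_i$ by $o_i^\top r$, and $H_{ii}-h$ by $o_i^\top H_0o_i$, where $H_0=H-hI$.

Concentration on the sphere gives $o_i^\top r\prec1$ and $o_i^\top H_0o_i\prec n^{-1/2}$. By Taylor's formula, the rotated data satisfy

$$
\mathrm{ALO}-\mathrm{GCV}=\frac{2F(O)}{n(1-h)^3}+O_\prec(1/n),\qquad F(O)=\sum_i(o_i^\top r)^2\,o_i^\top H_0o_i.
$$

Since $\operatorname{tr}H_0=0$, we have $\mathbb E_OF=2r^\top H_0r/(n+2)\prec1$. Also

$$
\nabla_{o_i}F=2(o_i^\top r)(o_i^\top H_0o_i)\,r+2(o_i^\top r)^2H_0o_i\prec1.
$$

The Poincaré inequality on $SO(n)$ gives $\operatorname{Var}_OF\prec1$. This proves (14).

**Step 3: the support changes.** We claim that

$$
\mathbb E|S\triangle S'|\ge c\theta\sqrt n.\tag{15}
$$

Let $\mathcal E$ be the event that $\|X\|\le C$ and $\sigma_{\min}(X_T)\ge c$ for all $T$ with $1\le|T|\le n^{3/4}$. For suitable $c$ and $C$, its complement is negligible, by the singular value bound and a union bound.

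Let $r^{[k]}(y)$ be the residual of the fit without column $X_k$, and put $g_k=X_k^\top r^{[k]}(y)$. Then $k\notin S$ if and only if $|g_k|\le\lambda$. Since $r=r^{[k]}(y-b_kX_k)$ and $|X_k^\top r|\le\lambda+\mu|b_k|$,

$$
|g_k|\le\lambda+(\mu+\|X_k\|^2)|b_k|.
$$

Hence $\sum_k\mathbb Eg_k^2\le Cn$, and $\mathbb Eg_k^2\le C$ for at least $p/2$ indices.

Write $\xi=\xi_\perp+z_kX_k/\|X_k\|$, where $z_k\sim N(0,1)$ is independent of $(X,\xi_\perp)$. Apply (11) and the Lipschitz property to $r^{[k]}$. They show that on $\mathcal E$, $g_k$ is increasing in $z_k$ with slopes in $[c,C]$.

So $\{z_k:k\notin S\}$ is an interval $I_k$ determined by $(X,\xi_\perp)$. On $\mathcal E$, its length lies in $[c,C]$ and $\operatorname{dist}(0,I_k)\le|z_k|+C|g_k|$.

Put $\pi_k=\mathbb P(k\notin S\mid X)$. The upper bound on the length gives $\pi_k\le1-c$ on $\mathcal E$. For at least $p/2$ indices, Markov's inequality gives

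$$
\mathbb P\big(\mathcal E,\ \operatorname{dist}(0,I_k)\le C\big)\ge1/2.
$$

For these indices the lower bound on the length gives $\mathbb E[\pi_k\mathbf 1_{\mathcal E}]\ge c$. Thus, for an independent noise vector $\tilde\xi$,

$$
\mathbb E|S(\xi)\triangle S(\tilde\xi)|=2\sum_k\mathbb E\,\pi_k(1-\pi_k)\ge cn.
$$

Now use the rotation argument of Kindler and O'Donnell [11]. The vectors $\cos(j\vartheta)\xi+\sin(j\vartheta)\tilde\xi$, for $0\le j\le m$, join $\xi$ to $\tilde\xi$. Each consecutive pair has the law of $(\xi,\xi')$. The triangle inequality gives $m\,\mathbb E|S\triangle S'|\ge cn$, which is (15).

**Step 4: the degrees of freedom change.** Let $T=S\triangle S'$. By (3), $\|\zeta-\zeta'\|\le\Lambda\|X^\top(y-y')\|\prec1$. Lemma 3 gives

$$
|T|\le N(n^{-1/3})+n^{2/3}\|\zeta-\zeta'\|^2\prec n^{2/3}.
$$

So $|T|\le n^{3/4}$ outside a negligible event. For suitable signs,

$$
(I-H)^{-1}(H-H')(I-H')^{-1}=\mu^{-1}X_T\operatorname{diag}(\pm1)X_T^\top.
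$$

The right side has Frobenius norm at least $\mu^{-1}\sigma_{\min}(X_T)^2\sqrt{|T|}$. Using $\mathcal E$ and (15), we get

$$
\mathbb E\|H-H'\|_F^2\ge c\theta\sqrt n.
$$

Apply (S) in $\xi_0$ to $u=X(b-b')$. Its Jacobian is the symmetric matrix $\sigma\sqrt{\cos\vartheta}\,(H-H')$. Therefore

$$
\big\|\xi_0^\top u-\sigma\sqrt{\cos\vartheta}\;n(h-h')\big\|_{L^2}\ge c\sqrt\theta\,n^{1/4}.
$$

By (12) with $F=\xi_0^\top Xb$, we have $\|\xi_0^\top u\|_{L^2}\le\sigma\vartheta\sqrt n\le C$. Hence

$$
\|h-h'\|_{L^2}\ge c\sqrt\theta\,n^{-3/4}-C/n.\tag{16}
$$

**Step 5: conclusion.** We have

$$
|\mathrm{GCV}-\mathrm{GCV}'|\ge2\rho|h-h'|-\Gamma^2|\rho-\rho'|.
$$

Since $\|\nabla_y\rho\|\le2\|r\|/n$, (12) gives $\|\Gamma^2(\rho-\rho')\|_{L^2}\le C/n$. Also $\rho\ge c$ outside a negligible event. Combining these facts with (13), (14) and (16),

$$
\begin{aligned}
2\|\mathrm{ALO}-\mathrm{LO}\|_{L^2}&\ge\|\mathrm{ALO}-\mathrm{ALO}'\|_{L^2}-\|\mathrm{LO}-\mathrm{LO}'\|_{L^2}\\
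&\ge(c\sqrt\theta-C\theta)\,n^{-3/4}-C/n.
\end{aligned}
$$

The constants $c$ and $C$ do not depend on $\theta$. Choosing $\theta$ small gives $\|\mathrm{ALO}-\mathrm{LO}\|_{L^2}\ge cn^{-3/4}$ for large $n$. Theorem 1 bounds the $L^4$ norm by $Cn^{-3/4}$. The Paley–Zygmund inequality, applied to $(\mathrm{ALO}-\mathrm{LO})^2$, completes the proof. ∎
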